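# Weak solutions of the 3D Hall-MHD system with prescribed current on a large set of times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai stated that every smooth nonnegative function $E(t)$ equals $\int|\nabla\times B|^2dx$, at all times, for some weak solution of the Hall-MHD system in the Leray–Hopf class. We do not prove this statement. We show that the iteration proposed for it cannot work, because its limits obey the magnetic energy balance. We then give a short proof of a weaker theorem. The profile is attained outside a set of times of arbitrarily small measure, or on any given compact set of times with empty interior.

CLASSIFICATION CODE: 76W05, 35Q35, 35D30, 35A02.

## 1. Introduction

When the ions and electrons of a plasma move at different speeds, the induction equation acquires a second order nonlinearity, the Hall term. The resulting system on $[0,T]\times\mathbb T^3$ is

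$$
\begin{aligned}
u_t+u\cdot\nabla u-B\cdot\nabla B+\nabla P&=\Delta u,\\
B_t-\nabla\times(u\times B)+\zeta\,\nabla\times((\nabla\times B)\times B)&=\Delta B,\\
\nabla\cdot u=\nabla\cdot B&=0.
\end{aligned}\tag{1.1}
$$

Here $u$ is the velocity, $B$ is the magnetic field, and $\zeta>0$. The current is $J=\nabla\times B$. Neglecting the ion flow gives the Hall equation, or electron MHD,

$$
B_t+\nabla\times((\nabla\times B)\times B)=\Delta B,\qquad \nabla\cdot B=0.\tag{1.2}
$$

Weak solutions in the Leray–Hopf class $L^\infty_tL^2\cap L^2_tH^1$ exist globally [4].

Convex integration goes back, for the Euler equation, to De Lellis and Székelyhidi [11]. Buckmaster and Vicol [3] brought it to the Navier–Stokes equation. For systems with a Hall term, it has given non-unique solutions in $C_tH^\beta$, with small $\beta$, under hyperdissipation [14], and in $C_tL^2$ on the plane [15]. For (1.2), Dai [8] obtained solutions in $L^\infty_tW^{1,p}$ with $p<6/5$, and in $L^\gamma_tW^{1,\infty}$ with $\gamma<4/3$.

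An earlier paper of Dai [7, Theorems 1.1 and 1.2] states much more.

> **(S)** For every smooth $E:[0,T]\to[0,\infty)$, equation (1.2) has a weak solution in $C_tH^1$, and system (1.1) has one in the Leray–Hopf class, with $\int|\nabla\times B|^2dx=E(t)$ for all $t$.

Scaling does not forbid this, since the critical space for (1.2) is $\dot H^{3/2}$.

**This paper falls short of (S).** We neither prove nor disprove it. Theorem 1.3 below shows that the argument of [7] does not establish it, and we know of no other proof. What we prove is the following.

**Theorem 1.1.** *Let $E:[0,T]\to[0,\infty)$ be continuous.*

*(a) For every $\varepsilon>0$ there are a compact set $G\subset[0,T]$ with $|G|\ge T-\varepsilon$ and a weak solution $B$ of (1.2), lying in $C_tL^2\cap C_tW^{1,p}$ for all $p<6/5$, such that*

$$
B|_G\in C(G;H^1),\qquad \int_{\mathbb T^3}|\nabla\times B|^2dx=E(t)\ \text{ for } t\in G,\qquad B(t)=0\ \text{ if }E(t)=0.\tag{1.3}
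$$

*(b) For every compact set $G\subset[0,T]$ with empty interior there is a weak solution $B$ of (1.2), lying in $L^2_tL^2\cap L^p_tH^1$ for all $p<3/2$, that satisfies (1.3).*

**Theorem 1.2.** *For every $\zeta>0$, both parts of Theorem 1.1 hold for (1.1). The velocity satisfies $B+\zeta\nabla\times u=0$ and vanishes whenever $E$ does. It lies in $C_tH^1$ in case (a), and in $L^2_tH^1$ in case (b).*

Taking $E(t)=t$ gives nonzero solutions with zero initial data. In case (a) the velocity is in the Leray–Hopf class and the magnetic energy is bounded, but we do not obtain $B\in L^2_tH^1$. Statement (S) corresponds to $G=[0,T]$.

The last result identifies an obstacle to that case.

**Theorem 1.3.** *Let $(u,B)$ be a weak solution of (1.1) with $u\in L^2_tH^1$, or let $B$ be a weak solution of (1.2) and put $u=0$. Suppose that smooth divergence free fields $B_q$ converge to $B$ in $C_tH^1$, and that*

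$$
\|B-B_q\|_{C_tL^2}\big(\|\partial_tB_q\|_{L^\infty_{t,x}}+\|\nabla(\nabla\times B_q)\|_{L^\infty_{t,x}}\big)\to0.\tag{1.4}
$$

*Then, for every $t$,*

$$
\tfrac12\|B(t)\|_2^2+\int_0^t\|J\|_2^2=\tfrac12\|B(0)\|_2^2+\int_0^t\!\!\int_{\mathbb T^3}(u\times B)\cdot J.\tag{1.5}
$$

The approximations in [7] are claimed to satisfy bounds that imply (1.4). For the Hall equation, (1.5) rules out every nonzero profile with $E(0)=0$. Section 3.1 gives the details.

Our tools are known ones.

- The closest earlier work is [8]. It applies convex integration to the vector potential of (1.2), reaches the exponent $6/5$, and contains a scaling analysis that predicts $3/2$.
- Mikado flows come from [10], and their concentrated form from [13]. Intermittent jets and their corrector come from [2, 3].
- Concentration in time and its corrector are due to Cheskidov and Luo [5].
- Adjusting the current with Beltrami waves is the idea of [7], modelled on the energy profiles of [11].
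- It is well known that the equation for $B+\zeta\nabla\times u$ has no Hall term; see [1].
- Theorem 1.3 is an elementary relative of the Onsager-type criteria in [6, 9, 12].

What we add is the exact profile on $G$, one construction for both equations, and the application of Theorem 1.3 to [7]. No lemma of [7] or [8] is used.

## 2. Preliminaries

### 2.1. Notation

We take $\mathbb T^3=\mathbb R^3/\mathbb Z^3$; changing the period only rescales time and $\zeta$. The norm of $L^s(\mathbb T^3)$ is $\|\cdot\|_s$, and time norms are taken over $[0,T]$. The orthogonal projection onto divergence free fields of mean zero is $\mathbb P$. We write $F\odot F'=\frac12(F\otimes F'+F'\otimes F)$.

### 2.2. Weak solutions

For a divergence free field $F\in H^1$,

$$
\operatorname{div}(F\otimes F)=(\nabla\times F)\times F+\tfrac12\nabla|F|^2.\tag{2.1}
$$

**Definition 2.1.** A weak solution of (1.1) consists of divergence free fields $u,B\in L^2_tL^2\cap C_tH^{-4}$ such that, in distributions and for some $P$,

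$$
\begin{aligned}
u_t+\operatorname{div}(u\otimes u-B\otimes B)+\nabla P&=\Delta u,\\
B_t-\nabla\times(u\times B)+\zeta\,\nabla\times\operatorname{div}(B\otimes B)&=\Delta B.
\end{aligned}
$$

For (1.2) we require only the second equation, with $u=0$ and $\zeta=1$.

In the Leray–Hopf class this is the usual notion.

### 2.3. Periodic functions and the inverse divergence

For a smooth vector field $F$, set

$$
\mathcal RF=\nabla z+\nabla z^T-(\operatorname{div}z)I,\qquad z=\Delta^{-1}\Big(F-\int F\Big).
$$

Then $\mathcal RF$ is symmetric and $\operatorname{div}\mathcal RF=F-\int F$, so $\mathbb P\operatorname{div}\mathcal RF=\mathbb PF$. The gradient of the Green function is integrable, so $\mathcal R$ is bounded on $L^1$. By the Calderón–Zygmund theorem, $\mathcal R\nabla\times$ is bounded on $L^s$ for $1<s<\infty$.

The next lemma is standard; compare [5, 13].

**Lemma 2.2.** *Let $\lambda\in\mathbb N$. Let $F$ be a smooth $\lambda^{-1}\mathbb Z^3$-periodic vector field of mean zero, and let $f$ be a smooth function. The symmetric tensor $S=f\mathcal RF-\mathcal R((\mathcal RF)\nabla f)$ satisfies $\mathbb P\operatorname{div}S=\mathbb P(fF)$ and*

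$$
\|S\|_1+\Big|\int fF\Big|\le C\lambda^{-1}\|f\|_{C^1}\|F\|_1 .
$$

*Proof.* Write $F(x)=F_0(\lambda x)$. Then $\mathcal RF(x)=\lambda^{-1}(\mathcal RF_0)(\lambda x)$, so $\|\mathcal RF\|_1\le C\lambda^{-1}\|F\|_1$. All claims now follow from $\operatorname{div}(f\mathcal RF)=fF+(\mathcal RF)\nabla f$. $\square$

## 3. The Hall equation and the building blocks

### 3.1. The energy balance

*Proof of Theorem 1.3.* Put $J_q=\nabla\times B_q$. By (2.1),

$$
\int B_q\otimes B_q:\nabla J_q=-\int(J_q\times B_q)\cdot J_q=0 .
$$

Test the induction equation with $B_q$, and subtract the identity $\frac12\frac d{dt}\|B_q\|_2^2=\int B_q\cdot\partial_tB_q$. This gives

$$
\begin{aligned}
&\Big[\int B\cdot B_q-\tfrac12\|B_q\|_2^2\Big]_0^t+\int_0^t\!\!\int (J-u\times B)\cdot J_q\\
&\qquad=\int_0^t\!\!\int (B-B_q)\cdot\partial_tB_q+\zeta\int_0^t\!\!\int(B\otimes B-B_q\otimes B_q):\nabla J_q .
\end{aligned}
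$$

The right side tends to zero by (1.4). The Sobolev embedding gives $u\times B\in L^2_tL^2$, so we may pass to the limit on the left. The result is (1.5). $\square$

**Corollary 3.1.** *Let $\lambda_0>1$ and $\lambda_{q+1}=\lambda_q^b$ with $b>4$. Let a weak solution $B$ of (1.2) be the limit in $C_tH^1$ of smooth divergence free fields satisfying*

$$
\|B_q\|_{C^1_{t,x}}+\|\nabla\times B_q\|_{C^1_{t,x}}\le C\lambda_q^4,\qquad \|B_{q+1}-B_q\|_{C_tL^2}\le C\lambda_{q+1}^{-1}.\tag{3.1}
$$

*If $J(0)=0$, then $J\equiv0$. The same holds for (1.1), provided that $u\in L^2_tH^1$ starts from rest and satisfies the energy inequality*

$$
\tfrac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le\int_0^t\!\!\int(J\times B)\cdot u .
$$

*Proof.* The quantity in (1.4) is $O(\lambda_q^{4-b})$, so (1.5) holds. The field $B(0)$ is constant and the mean of $B$ is conserved, so $\|B(t)\|_2\ge\|B(0)\|_2$. The last term of (1.5) is zero for (1.2). For (1.1) it is nonpositive, because $(u\times B)\cdot J=-(J\times B)\cdot u$. Hence $\int_0^t\|J\|_2^2\le0$. $\square$

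**Remark 3.2.** We use the numbering of the arXiv version of [7]. Its Propositions 4.1 and 5.4 assert (3.1) and summability of the increments in $C_tH^1$, with $b$ a large constant. Its bounds on the correctors are small only when $b>160$.

Choose $E\not\equiv0$ with $E(0)=0$. The solution of (1.2) that [7] derives from Proposition 4.1 then contradicts Corollary 3.1, so that derivation cannot be correct.

A failing step can be seen in [7, Lemma 4.11]. In the notation used there, it claims without proof that

$$
\lambda_{q+1}^2v^p_{q+1}\otimes v^p_{q+1}-w^p_{q+1}\otimes w^p_{q+1}+R_q+\mathcal R\partial_tw^t_{q+1}
$$

is small. But $w^p_{q+1}=\lambda_{q+1}v^p_{q+1}$ to leading order. The two quadratic terms therefore cancel each other instead of cancelling $R_q$. The argument for (1.1) in [7] relies on the same lemma.

Changing the building blocks would not help. An increment that is bounded in $H^1$ and has frequencies above $\lambda$ is $O(\lambda^{-1})$ in $L^2$. Thus (1.4) holds for any scheme that converges in $C_tH^1$ and has sufficiently separated frequencies.

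### 3.2. The equation for the potential

Fix $\zeta>0$ and $\nu\ge0$, and define

$$
Q(A,A')=\zeta\,(\nabla\times A)\odot(\nabla\times A')-\nu\,A\odot A'.
$$

We work with the relaxed equation

$$
\partial_tA-\Delta A+\mathbb P\operatorname{div}Q(A,A)=\mathbb P\operatorname{div}R,\qquad A=\mathbb PA.\tag{3.2}
$$

When $R=0$ and $(\zeta,\nu)=(1,0)$, the field $B=\nabla\times A$ solves (1.2). Section 5 treats (1.1) by taking $\nu=1/\zeta$.

A *pair* $(A,R)$ is a smooth solution of (3.2) on $[0,T]\times\mathbb T^3$ with $R$ symmetric. For smooth $a=\mathbb Pa$, put

$$
L(A,a)=2Q(A,a)+Q(a,a)-\nabla a-\nabla a^T .
$$

If $(A,R)$ is a pair and $R'$ is smooth and symmetric, then $(A+a,R')$ is a pair exactly when

$$
\mathbb P\operatorname{div}R'=\partial_ta+\mathbb P\operatorname{div}\big(R+L(A,a)\big).\tag{3.3}
$$

### 3.3. Building blocks

Let $\Lambda=\{e_i\pm e_j:1\le i<j\le3\}$, and let $k$ denote the remaining index. Given a symmetric matrix $R$ and a number $\rho>0$ with $\rho\ge6|R|$, define

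$$
c_\xi=\tfrac14(\rho-R_{ii}-R_{jj}+R_{kk})\mp\tfrac12R_{ij}\qquad\text{for }\xi=e_i\pm e_j .
$$

Comparing entries, and using $|c_\xi-\rho/4|\le\frac54|R|$, we get

$$
\sum_{\xi\in\Lambda}c_\xi\,\xi\otimes\xi=\rho I-R,\qquad \frac{\rho}{24}\le c_\xi\le\frac\rho2 .\tag{3.4}
$$

Fix $g\in C_c^\infty(0,1)$ with $\int g^2=1$. Fix also $\varphi\in C_c^\infty((0,1)^2)$ with $\|(2\partial_1^2+\partial_2^2)\varphi\|_{L^2}=1$. The two parts of Theorem 1.1 use different blocks:

- In case (a), take $0<\theta<1$ and $\psi=g$. This gives jets.
- In case (b), take $\theta=1$ and $\psi\equiv1$. This gives Mikado flows.

For $\lambda\in\mathbb N$ and $\mu\ge1$, set

$$
\ell=\mu^{\theta-1},\qquad V=\mu^{-2}\ell=\mu^{\theta-3},\qquad \omega=\mu^{1+\theta/2}V^{-1/2}.
$$

For $\xi=e_i\pm e_j$, use the coordinates $y=\lambda(x_i\mp x_j,\,x_k,\,x_i)$. The map $x\mapsto y$ preserves the measure on $\mathbb T^3$, and

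$$
\xi\cdot\nabla=\lambda\partial_{y_3},\qquad \Delta=\lambda^2\big((\partial_{y_1}+\partial_{y_3})^2+\partial_{y_1}^2+\partial_{y_2}^2\big).
$$

Define the following functions, extended with period one in each $y$ variable:

$$
\Phi_\xi=\mu^{-2}V^{-1/2}\,\varphi(\mu y_1,\mu y_2)\,\psi\Big(\frac{y_3-\omega t}{\ell}\Big),\qquad
w_\xi=-(2\partial_{y_1}^2+\partial_{y_2}^2)\Phi_\xi .
$$

They are $\lambda^{-1}\mathbb Z^3$-periodic in $x$, and

$$
\int w_\xi^2=1,\qquad \xi\cdot\nabla w_\xi^2=-\lambda\omega^{-1}\partial_tw_\xi^2 .\tag{3.5}
$$

In case (b), both sides of the second identity vanish.

**Lemma 3.3.** *With constants independent of $\mu$ and $t$,*

$$
\|\nabla^n\Phi_\xi\|_s\lesssim\mu^{n-2}V^{\frac1s-\frac12},\qquad \|\nabla^n(w_\xi^2)\|_s\lesssim\mu^nV^{\frac1s-1},
$$

$$
\|\lambda^{-2}\nabla\times\nabla\times(\Phi_\xi\xi)-w_\xi\xi\|_2\lesssim\mu^{-\theta}.
$$

*Moreover, $\|\partial_t\Phi_\xi\|_s\lesssim\mu^{-\theta/2}V^{\frac1s-1}$ in case (a), and $\partial_t\Phi_\xi=0$ in case (b).*

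*Proof.* The support has measure at most $V$. A derivative in $y_1$ or $y_2$ costs $\mu$, one in $y_3$ costs $\ell^{-1}=\mu^{1-\theta}$, and one in $t$ costs $\omega/\ell$. This gives all the bounds except the third. For that one, use

$$
\nabla\times\nabla\times(\Phi_\xi\xi)=\nabla(\xi\cdot\nabla\Phi_\xi)-(\Delta\Phi_\xi)\xi .
$$

Every term other than $\lambda^2w_\xi\xi$ contains a derivative in $y_3$. $\square$

## 4. Convex integration for the Hall equation

The two cases use the following norms.

- In case (a), $r=\infty$ and $X_p=C_tW^{1,p}$, with $1<p<6/5$.
- In case (b), $r=1$ and $X_p=L^p_tH^1$, with $1<p<3/2$.

The inductive step removes the stress by a perturbation that is large only on a small set of times.

**Proposition 4.1.** *Let $\epsilon>0$, and let $(A,R)$ be a pair with $\|R\|_{L^r_tL^1}\le\epsilon$. Let $\chi\in C^\infty([0,T];[0,1])$ equal $1$ on the time support of $R$. Fix $p$ as above. In case (a) fix $\kappa\ge6$, and in case (b) fix a dense open set $D\subset(0,T)$.*

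*For every $\eta>0$ there are a pair $(A+a'+a'',R')$ and an open set $N\subset(0,T)$ with these properties.*

1. *The fields $a'$, $a''$, $R'$ vanish for $t\notin\operatorname{supp}\chi$, and $a''$ also vanishes for $t\notin N$.*
2. *$\|R'\|_{L^r_tL^1}+\|a'\|_{C_tC^2}+\|\nabla\times a''\|_{X_p}\le\eta$.*
3. *In case (a), $|N|=6T/\kappa$ and $\|\nabla\times a''\|_{C_tL^2}^2\le C\kappa\epsilon$. In case (b), $N\subset D$ and $\|\nabla\times a''\|_{L^2_tL^2}^2\le C\epsilon$.*

*The constant $C$ depends only on $\zeta$.*

*Proof of Theorem 1.1.* We argue for general $\zeta$ and $\nu$. Put

$$
U=\{t:E(t)>0\},\qquad \delta_n=4^{-n}(1+\max E).
$$

In case (a), put $\kappa_n=12\cdot2^n(1+T/\varepsilon)$, $\epsilon_n=4^{-n}/\kappa_n$ and $G_0=[0,T]$. In case (b), put $\epsilon_n=4^{-n}$, $G_0=G$ and $D=(0,T)\setminus G$. Let $p_n$ increase to $6/5$ or $3/2$, respectively.

We construct pairs $(A_n,R_n)$, with time supports compact in $U$, and decreasing compact sets $G_n$. Writing $B_n=\nabla\times A_n$ and $J_n=\nabla\times B_n$, we require

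$$
\|R_n\|_{L^r_tL^1}\le\epsilon_n/2,\qquad 0<E-\|J_n\|_2^2<\delta_n\ \text{ on }G_n\cap U.\tag{4.1}
$$

The pair $(0,0)$ serves for $n=0$. Suppose that (4.1) holds for $n$.

*Step 1: adding current.* Let

$$
d=E-\|J_n\|_2^2,\qquad f=\min\{\delta_n,(d-\delta_{n+1}/2)_+\}^{1/2}.
$$

The function $f$ is continuous and supported in $\{E\ge\delta_{n+1}/2\}$. On $G_n\cap U$ we have $d-f^2=\min\{d,\delta_{n+1}/2\}$. Approximate $f$ uniformly by a smooth function $h$ supported in the compact set $K=\{E\ge\delta_{n+1}/4\}$. Since $G_n\cap K$ is compact, a close enough approximation gives

$$
h^2\le2\delta_n\ \text{ on }[0,T],\qquad 0<d-h^2<\delta_{n+1}\ \text{ on }G_n\cap U.\tag{4.2}
$$

Choose a cutoff $\chi$, compactly supported in $U$, that equals $1$ on the time supports of $h$ and $R_n$. On the compact set $G_n\cap\operatorname{supp}\chi$, the strict inequalities in (4.2) hold with a positive margin.

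For $\sigma\in2\pi\mathbb N$, the field $W=(0,\sin\sigma x_1,\cos\sigma x_1)$ satisfies $\nabla\times W=\sigma W$ and $|W|=1$. Set

$$
a^*=\sigma^{-2}hW,\qquad R^*=R_n+\mathcal R\partial_ta^*+L(A_n,a^*).
$$

By (3.3), $(A_n+a^*,R^*)$ is a pair, and its current is $J_n+hW$. As $\sigma\to\infty$, uniformly in $t$,

$$
\|R^*-R_n\|_1=O(\sigma^{-1}),\qquad \|J_n+hW\|_2^2=\|J_n\|_2^2+h^2+O(\sigma^{-1}).
$$

Fix $\sigma$ so large that $\|R^*\|_{L^r_tL^1}\le\epsilon_n$ and the last error is less than half the margin.

*Step 2: removing the stress.* Apply Proposition 4.1 to $(A_n+a^*,R^*)$ with $\chi$, $\epsilon_n$, $p_n$, and either $\kappa_n$ or $D$. Take $\eta\le\min\{2^{-n},\epsilon_{n+1}/2\}$ so small that adding $a'$ changes the squared $L^2$ norm of the current by less than half the margin. Set

$$
A_{n+1}=A_n+a^*+a'+a'',\qquad R_{n+1}=R',\qquad G_{n+1}=G_n\setminus N .
$$

The field $a''$ vanishes on $G_{n+1}$, and nothing changes outside $\operatorname{supp}\chi$. Hence (4.1) holds for $n+1$.

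*Step 3: the limit.* In case (a), the set $G=\bigcap G_n$ has measure at least $T-\sum6T/\kappa_n\ge T-\varepsilon$. In case (b), $G_n=G$ for all $n$.

The increment $B_{n+1}-B_n$ has two parts. The part $\nabla\times(a^*+a')$ is $O(2^{-n})$ in $C_tH^1$. The part $\nabla\times a''$ vanishes on $G$, and is $O(2^{-n})$ in both $L^{2r}_tL^2$ and $X_{p_n}$. Therefore $B_n$ converges to a field $B$ in $L^{2r}_tL^2$, in every $X_p$, and in $C(G;H^1)$.

Since $A_n=\mathbb PA_n$, the potentials converge to a field $A$ in $L^{2r}_tH^1$. Thus $Q(A_n,A_n)$ converges in $L^1_tL^1$, and $A$ solves (3.2) with $R=0$. By (3.2) and the embedding $L^1\subset H^{-2}$, the fields $\partial_tB_n$ converge in $L^1_tH^{-4}$. So $B_n$ also converges in $C_tH^{-4}$, and $B(t)$ is defined for every $t$.

Finally, (4.1) gives $\|\nabla\times B\|_2^2=E$ on $G\cap U$, and all the fields vanish outside $U$. This proves (1.3). Taking $(\zeta,\nu)=(1,0)$ gives the theorem. $\square$

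The rest of this section proves Proposition 4.1. We choose three large parameters in the order $m$, $\lambda$, $\mu$. In case (b), $\kappa$ will be a power of $\mu$. The constant $C_*$ may depend on $A,R,\chi,\epsilon,T,\zeta,\nu$, but not on $m,\lambda,\mu,\kappa$.

### 4.1. Concentrating the stress in time

Use (3.4) with $\rho=6\big(\epsilon^2(1+T)^{-2}+|R|^2\big)^{1/2}$, and set $\alpha_\xi=\chi\,(c_\xi/\zeta)^{1/2}$. These functions are smooth. Since $\chi^2R=R$,

$$
R+\zeta\sum_\xi\alpha_\xi^2\,\xi\otimes\xi=\chi^2\rho I,\qquad \|\alpha_\xi^2\|_{L^r_tL^1}\le6\epsilon/\zeta .\tag{4.3}
$$

Divide $[0,T]$ into $m$ equal intervals. Inside each, choose six disjoint open intervals of length $T/(m\kappa)$, one for each $\xi$. In case (b), choose them inside $D$; for fixed $m$ this is possible for all large $\kappa$. Let $N$ be their union, so that $|N|=6T/\kappa$.

Let $g_\xi$ equal $\kappa^{1/2}g$, rescaled affinely, on each interval assigned to $\xi$, and zero elsewhere. Put

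$$
H_\xi(t)=\int_0^t(g_\xi^2-1),\qquad \gamma=\sum_\xi|g_\xi| .
$$

The $g_\xi$ have disjoint supports, and $g_\xi^2$ has average one on each of the $m$ intervals. Hence $|H_\xi|\le T/m$ and $H_\xi(T)=0$. Also,

$$
\|\gamma\|_{L^s_t}\le CT^{\frac1s}\kappa^{\frac12-\frac1s},\qquad \|g_\xi'\|_{L^1_t}\le Cm\kappa^{\frac12}.\tag{4.4}
$$

In particular, $\gamma$ and $\gamma^2$ are bounded in $L^r_t$ independently of $\lambda$ and $\mu$, in both cases.

Define

$$
a'=-\zeta\sum_\xi H_\xi\,\mathbb P\operatorname{div}(\alpha_\xi^2\,\xi\otimes\xi),\qquad \bar A=A+a'.
$$

By (3.3) and (4.3), $(\bar A,\bar R)$ is a pair, where

$$
\bar R=-\zeta\sum_\xi g_\xi^2\alpha_\xi^2\,\xi\otimes\xi+S_0,\qquad S_0=L(A,a')-\zeta\sum_\xi H_\xi\,\partial_t(\alpha_\xi^2)\,\xi\otimes\xi .
$$

The bound on $H_\xi$, together with an integration by parts in time, gives

$$
\|a'\|_{C_tC^2}+\|S_0\|_{L^r_tL^1}\le \frac{C_*}m,\qquad
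\int_0^Tg_\xi^2\|\alpha_\xi\|_2^2\,dt\le\|\alpha_\xi^2\|_{L^1_tL^1}+\frac{C_*}m.\tag{4.5}
$$

Fix $m$ so that $C_*/m\le\min\{\eta/4,\epsilon\}$.

### 4.2. Construction of the perturbation

Set

$$
Z=\lambda^{-2}\sum_\xi g_\xi\alpha_\xi\Phi_\xi\,\xi,\qquad v=\sum_\xi g_\xi\alpha_\xi w_\xi\,\xi,\qquad a''=\nabla\times Z+a^{\rm t}.
$$

In case (b) the corrector $a^{\rm t}$ is zero. In case (a) it is

$$
a^{\rm t}=\zeta\lambda\omega^{-1}\sum_\xi\mathbb P\big(g_\xi^2\alpha_\xi^2w_\xi^2\,\xi\big).
$$

The field $v$ is the principal part of $\nabla\times a''$.

Because the $g_\xi$ have disjoint supports,

$$
\zeta\,v\otimes v+\bar R-S_0=\zeta\sum_\xi g_\xi^2\alpha_\xi^2(w_\xi^2-1)\,\xi\otimes\xi .
$$

Take the divergence. By (3.5), the terms in which the derivative falls on $w_\xi^2$ are cancelled by $\partial_ta^{\rm t}$ in case (a), and vanish in case (b). We obtain

$$
\partial_ta^{\rm t}+\mathbb P\operatorname{div}(\zeta\,v\otimes v+\bar R-S_0)=\mathbb P(F_1+F_2),\tag{4.6}
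$$

where

$$
F_1=\zeta\sum_\xi g_\xi^2\,(\xi\cdot\nabla\alpha_\xi^2)(w_\xi^2-1)\,\xi,\qquad
F_2=\zeta\lambda\omega^{-1}\sum_\xi\partial_t(g_\xi^2\alpha_\xi^2)\,w_\xi^2\,\xi .
$$

In case (b), $F_2$ is replaced by zero.

The field $(w_\xi^2-1)\xi$ has mean zero, and its $L^1$ norm is bounded independently of $\mu$. Lemma 2.2 therefore gives a smooth symmetric tensor $S_1$ with $\mathbb P\operatorname{div}S_1=\mathbb PF_1$, together with the bounds

$$
\|S_1\|_1\le\frac{C_*}\lambda\gamma^2,\qquad \|v\|_2^2\le2\sum_\xi g_\xi^2\Big(\|\alpha_\xi\|_2^2+\frac{C_*}\lambda\Big).
$$

In view of (4.3)–(4.5), we can fix $\lambda$ so large that, for all $\mu$,

$$
\|S_1\|_{L^r_tL^1}\le\frac\eta4,\qquad
\|v\|_{L^{2r}_tL^2}^2\le\begin{cases}C\kappa\epsilon&\text{in case (a)},\\ C\epsilon&\text{in case (b)}.\end{cases}\tag{4.7}
$$

### 4.3. Estimates of the perturbation

It remains to let $\mu\to\infty$. The exponents are chosen as follows.

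- In case (a), choose $\theta$ with $(3-\theta)\big(\frac1p-\frac12\big)>1$. This is possible because $p<6/5$.
- In case (b), put $\kappa=\mu^\tau$ with $\frac{2p}{2-p}<\tau<6$. This is possible because $p<3/2$.

From now on, implicit constants are independent of $\mu$ and $t$. In case (a), the functions $g_\xi$ are now fixed.

Lemma 3.3 and the identity $\omega^{-1}\mu V^{-1/2}=\mu^{-\theta/2}$ give

$$
\|a^{\rm t}\|_{H^1}\lesssim\mu^{-\theta/2}\gamma,\qquad
\|\nabla\times Z\|_2+\|\nabla(\nabla\times Z)\|_1\lesssim\mu^{-1}\gamma,
$$

$$
\|\nabla\times\nabla\times Z-v\|_2\lesssim\mu^{-\theta}\gamma .
$$

In the last estimate, the terms in which a derivative falls on $\alpha_\xi$ are $O(\mu^{-1}\gamma)$. Consequently,

$$
\|v\|_2\lesssim\gamma,\qquad \|a''\|_2+\|\nabla a''\|_1+\|\nabla\times a''-v\|_2\lesssim\mu^{-\theta/2}\gamma .\tag{4.8}
$$

Together with (4.7), this proves property 3 for large $\mu$.

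Next we estimate the norm in $X_p$. In case (a), use $\nabla\times\mathbb P=\nabla\times$ and Lemma 3.3 to get

$$
\|\nabla\times a''\|_{X_p}\lesssim\mu V^{\frac1p-\frac12}+\omega^{-1}\mu^2V^{\frac1p-1}\lesssim\mu^{1-(3-\theta)(\frac1p-\frac12)}\to0 .
$$

In case (b), Lemma 3.3 and (4.4) give

$$
\|\nabla\times a''\|_{X_p}\lesssim\mu\|\gamma\|_{L^p_t}\lesssim\mu^{1-\tau\frac{2-p}{2p}}\to0 .
$$

### 4.4. The new stress and its estimate

Define

$$
R'=S_0+S_1+\mathcal RF_2+\mathcal R\nabla\times\partial_tZ+\big(L(\bar A,a'')-\zeta\,v\otimes v\big).
$$

By (3.3) and (4.6), $(\bar A+a'',R')$ is a pair. Property 1 follows from the factors $\chi$ and $g_\xi$ in the definitions. The tensors $S_0$ and $S_1$ were estimated in (4.5) and (4.7). We show that the other three terms tend to zero in $L^r_tL^1$.

First, $F_2=0$ in case (b), while $\|\mathcal RF_2\|_1\lesssim\omega^{-1}$ in case (a).

Second, $\|\mathcal R\nabla\times\partial_tZ\|_1\le C_s\|\partial_tZ\|_s$ for every $1<s<\infty$. By Lemma 3.3 and (4.4),

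$$
\|\partial_tZ\|_{L^r_tL^s}\lesssim
\begin{cases}
\mu^{-\frac\theta2+3(1-\frac1s)}&\text{in case (a)},\\
\kappa^{\frac12}\mu^{-2}V^{\frac1s-\frac12}=\mu^{\frac\tau2-1-\frac2s}&\text{in case (b)}.
\end{cases}
$$

Both exponents of $\mu$ are negative when $s$ is close to $1$.

Third, $\bar A$ is bounded in $C_tC^1$ independently of $\mu$, by (4.5). Hence (4.8) and the Cauchy–Schwarz inequality give

$$
\|L(\bar A,a'')-\zeta\,v\otimes v\|_1\lesssim\mu^{-\theta/2}(\gamma+\gamma^2),
$$

which tends to zero in $L^r_t$.

Property 2 therefore holds for large $\mu$, and Proposition 4.1 is proved. $\square$

## 5. Non-uniqueness for the Hall-MHD system

*Proof of Theorem 1.2.* Run the construction of Section 4 with $\nu=1/\zeta$. It gives a potential $A$ that solves

$$
\partial_tA-\Delta A+\mathbb P\operatorname{div}\big(\zeta\,B\otimes B-\zeta^{-1}A\otimes A\big)=0,\qquad B=\nabla\times A.\tag{5.1}
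$$

The field $B$ has all the properties listed in Theorem 1.1. The potential lies in $C_tH^1$ in case (a), and in $L^2_tH^1$ in case (b). Set $u=-A/\zeta$, so that $B+\zeta\nabla\times u=0$.

Multiplying (5.1) by $-1/\zeta$ gives

$$
u_t-\Delta u+\mathbb P\operatorname{div}(u\otimes u-B\otimes B)=0,
$$

which is the momentum equation.

By (2.1),

$$
-\zeta^{-1}\nabla\times\operatorname{div}(A\otimes A)=-\zeta^{-1}\nabla\times(B\times A)=-\nabla\times(u\times B).
$$

The curl of (5.1) is therefore

$$
B_t-\nabla\times(u\times B)+\zeta\,\nabla\times\operatorname{div}(B\otimes B)=\Delta B,
$$

which is the induction equation. Thus $(u,B)$ is a weak solution of (1.1) with the stated properties. $\square$
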